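\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{The complete phase diagram of the edge-2star model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the entropy-optimal graphons of the edge-2star model for all
values of the constraints. Every optimizer is bipodal. The optimizer is
unique except on one segment of the line $e=\frac12$, where there are exactly
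two, and it is analytic in the constraints off the closure of that segment.
The segment is a line of discontinuous transitions. It ends in a continuous
bifurcation, exactly at the local stability threshold computed by Radin and
Sadun. We also find the optimizers of the 2star exponential model conditioned
on its edge density.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe a typical large dense graph with
prescribed densities $e$ of edges and $t$ of 2stars, whatever those densities
are. By \cite{CV,RS} this is a variational problem for graphons, the symmetric
measurable functions $g:[0,1]^2\to[0,1]$. The degree function
$\int_0^1 g(x,y)\,dy$ has mean $e$ and variance $\tilde t=t-e^2$. A graphon is
{\em optimal} if it maximizes
\[
S(g)=-\frac12\iint\big[g\ln g+(1-g)\ln(1-g)\big]\,dx\,dy
\]
among graphons with the same $(e,\tilde t)$. The maximum is the Boltzmann
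entropy $\calB(e,\tilde t)$. Graphons are always identified up to relabeling.

\subsection{Results about the edge-2star model}

The achievable values are $0\le\tilde t\le\tilde t_{\max}(e)=\bar
e^{3/2}-\bar e^2$, where $\bar e=\max(e,1-e)$. On the lower boundary the
optimal graphon is constant, and on the upper boundary it is a clique or an
anti-clique \cite{AK,KRRS1}. We therefore consider the interior.

A {\em bipodal} graphon has two podes, of sizes $c$ and $1-c$. It equals $a$
within the first pode, $b$ within the second, and $d$ between them. We list the
pode of smaller degree first. Let $T^*$ be the root in $(0,1)$ of
\begin{equation}\label{eq:crit}
\frac{2T^2}{2-T^2}=\frac T2\artanh T-\frac12\ln(1-T^2),
\end{equation}
which is unique by Lemma \ref{lem:sym}. Then $\tilde t^*=(T^*)^2/16\approx
0.03727637$ is the constant found in \cite{RS}. Let
\[
\calC=\Big\{(e,\tilde t):\ e=\tfrac12,\ \ \tilde t^*<\tilde t<\tfrac{\sqrt2-1}4\Big\}.
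\]

\begin{theorem}\label{main1}
For all $0<e<1$ and $0<\tilde t<\tilde t_{\max}(e)$, every optimal graphon is
bipodal, with $a<\frac12<b$. Moreover:
\begin{enumerate}
\item Off $\calC$ the optimal graphon is unique, and $d-\frac12$ has the sign
of $\frac12-e$. The parameters $(a,b,c,d)$ are analytic functions of
$(e,\tilde t)$ off $\calC\cup\{(\frac12,\tilde t^*)\}$.
\item For $e=\frac12$ and $\tilde t\le\tilde t^*$, the optimal graphon is the
symmetric one, with $c=d=\frac12$ and $b=1-a=\frac12+2\sqrt{\tilde t}$.
\item On $\calC$ there are exactly two optimal graphons, exchanged by
$g\leftrightarrow1-g$. They are the limits of the optimal graphons on the two
sides of $\calC$. As $\tilde t\downarrow\tilde t^*$ they converge to the
symmetric graphon, and $|d-\frac12|/\sqrt{\tilde t-\tilde t^*}$ has a finite
positive limit.
\end{enumerate}
\end{theorem}

The optimizers are parametrized explicitly in Section \ref{sec:family}. The
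transition across $\calC$ is also visible in the entropy.

\begin{theorem}\label{main2}
For each $0<e<1$, $\calB(e,\tilde t)$ is strictly decreasing and strictly
concave on $0<\tilde t<\tilde t_{\max}(e)$. At each point of $\calC$, the left
derivative of $\calB$ with respect to $e$ is negative and the right derivative
is positive.
\end{theorem}

We obtain both theorems by softening the 2star constraint. For $\beta>0$, call
$g$ a {\em $\beta$-maximizer} if it maximizes $S(g)+2\beta\,\tilde t(g)$ among
graphons with edge density $e$. Let
\[
\beta_c(e)=\frac{\artanh(2e-1)}{2e-1},\qquad \beta_c(\tfrac12)=1,\qquad
\beta^*=\frac{\artanh T^*}{T^*}\approx1.328 .
\]

\begin{theorem}\label{main3}
Let $0<e<1$. For $\beta\le\beta_c(e)$ the only $\beta$-maximizer is constant.
For $\beta>\beta_c(e)$ every $\beta$-maximizer is bipodal and nonconstant. It
is unique unless $e=\frac12$ and $\beta>\beta^*$, in which case there are
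exactly two, exchanged by $g\leftrightarrow1-g$.
\end{theorem}

\subsection{Background and formalism}

Kenyon, Radin, Ren and Sadun \cite{KRRS1} proved that optimal graphons in
edge-star models have finitely many podes. For 2stars they showed that
uniqueness can fail in the interior, and they found numerically that two podes
always suffice. They later proved bipodality and uniqueness for $e\ne\frac12$
and $\tilde t$ small \cite{KRRS2}.

The closest work to ours is that of Radin and Sadun \cite{RS}. They determined
the optimizers near $(\frac12,0)$ and near the top of the line $e=\frac12$. They
also showed that the symmetric graphon stops being a {\em local} maximizer among
{\em bipodal} graphons at $\tilde t^*$. This left open the bulk of the
parameter space, as well as the number, location and nature of the transitions
along $e=\frac12$. Theorem \ref{main1} answers these questions and confirms the
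numerical finding of \cite{KRRS1}. Related bipodality results for upper tails
of regular subgraphs, valid near a phase boundary, appear in \cite{LIKNY}.

The problem in Theorem \ref{main3} governs the conditioned exponential model of
Kenyon and Yin \cite{KY}. The threshold $\beta_c$ is known: it is due to Zhu
\cite{Z} for $e=\frac12$ and to Fang, Liu and Wang \cite{FLW} in general. (Their
parameter is our $2\beta$.) The new part is the description for
$\beta>\beta_c$.

Our starting point combines known ideas. The auxiliary field $\theta$ is that
of Park and Newman \cite{PN}; see also \cite{CDS}. The maximum principle in Lemma
\ref{lem:V} is a version of the ``worth'' principle of \cite{RS2}, and the use of
analyticity to get finitely many podes comes from \cite{KRRS1}. The later
arguments use identities special to 2stars, and we make no claim about larger
stars.

From graphon theory we use only that the space of reduced graphons is compact
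in the cut metric, that $e$ and $\tilde t$ are continuous on it \cite{Lov}, and
that $S$ is upper semicontinuous \cite{CV}. In particular $\beta$-maximizers
exist. We also use, without further comment, that multiplying a probability
density on an interval by an increasing function and renormalizing cannot
decrease its mean.

Section \ref{sec:stat} derives first and second order conditions for
$\beta$-maximizers. Section \ref{sec:two} shows that they allow at most two
podes. Section \ref{sec:bipodal} singles out the correct bipodal graphon. In
Section \ref{sec:bif} we locate the bifurcation point and prove Theorems
\ref{main1}--\ref{main3}.

\section{Stationarity and stability}\label{sec:stat}

Fix $M=2e-1\in(-1,1)$ and $\beta>0$, and put $\lambda=1/\beta$. Write $u=2g-1$
and $m(x)=\int u(x,y)\,dy$, so that $\E m=M$ and $\Var m=4\tilde t$. Let
$\phi=\ln\cosh$ and $k=\phi''=\sech^2$. The $\beta$-maximizers maximize
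\[
\calF(u)=S(g)-\tfrac12\ln2+2\beta\tilde t=\frac\beta2\Var m-\frac12\iint I(u),
\qquad I(u)=\sup_x\,(xu-\phi(x)).
\]
Call the maximum $\psi=\psi(M,\beta)$. For a compactly supported probability
measure $\mu$ on the line, and independent $\theta,\theta'$ with law $\mu$, let
\[
\Psi(\mu)=\tfrac12\E\phi(\theta+\theta')-M\,\E\theta-\tfrac\lambda2\Var\theta .
\]
We say that $\mu$ is {\em balanced} if $\E\tanh(\theta+\theta')=M$. Every $\mu$
has exactly one balanced translate. In a smooth family of measures the required
shift is smooth, by the implicit function theorem. The symmetry
$g\leftrightarrow 1-g$ changes the signs of $u$, $M$ and $\theta$.

\begin{lemma}\label{lem:dual}
Every balanced $\mu$ has $\Psi(\mu)\le\psi$. Every $\beta$-maximizer has the
form $u(x,y)=\tanh(\theta(x)+\theta(y))$, where $\theta-\beta m$ is constant
and the law $\mu$ of $\theta$ is balanced with $\Psi(\mu)=\psi$.
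\end{lemma}

\begin{proof}
Let $\theta$ be a bounded function on $[0,1]$ with law $\mu$, and let
$u_\theta=\tanh(\theta(x)+\theta(y))$. For any $u$ with mean $M$, the
definition of $I$ gives
\begin{equation}\label{eq:dual}
\calF(u)\le\Psi(\mu)+\tfrac\lambda2\Var(\theta-\beta m),
\end{equation}
with equality if and only if $u=u_\theta$ almost everywhere. If $\mu$ is
balanced, taking $u=u_\theta$ gives $\Psi(\mu)\le\psi$. If $u$ is a
$\beta$-maximizer, take $\theta=h+\beta m$, with the constant $h$ chosen to make
$\mu$ balanced. Then $\psi\le\Psi(\mu)\le\psi$, so \eqref{eq:dual} is an
equality.
\end{proof}

From now on $\mu$ is the measure attached to a $\beta$-maximizer, and
$\bar\theta$ is its mean. Let
\[
V(x)=\E\phi(x+\theta)-Mx-\tfrac\lambda2(x-\bar\theta)^2 ,
\]
and for signed measures let $\langle A,A'\rangle=\iint k(x+y)\,dA(x)\,dA'(y)$.

\begin{lemma}\label{lem:V}
We have $\mu=\sum_{i=1}^nc_i\delta_{\theta_i}$, where $c_i>0$ and
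$\theta_1<\dots<\theta_n$ are global maximizers of $V$. As a function of the
masses and positions, $\Psi$ is critical at $\mu$, and its Hessian has at most
one positive eigenvalue. Let $v_i=-\beta V''(\theta_i)$, and let $J_i$ be
Lebesgue measure on $[\theta_i,\theta_{i+1}]$. Then the quadratic form
\[
\calH(A)=\langle A,A\rangle-\sum_i\frac{v_i}{\beta c_i}\,\xi_i^2,\qquad
A=\sum_{i=1}^n\xi_i\delta_{\theta_i}+\sum_{i=1}^{n-1}A_iJ_i,
\]
also has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
Since $\mu$ is balanced, translating it does not change $\Psi$ to first order.
Differentiating $\Psi$ at $\epsilon=0$ along the balanced translates of
$(1-\epsilon)\mu+\epsilon\delta_x$ therefore gives $V(x)\le\int V\,d\mu$ for
all $x$. So $\mu$ is supported on the global maximizers of $V$. There are
finitely many, because $V$ is analytic and tends to $-\infty$ at $\pm\infty$.

The partial derivatives of $\Psi$ are $c_iV'(\theta_i)$ and
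$V(\theta_{i+1})-V(\theta_i)$, and these vanish. Since $\mu$ maximizes $\Psi$
on the smooth hypersurface of balanced measures, the Hessian is nonpositive on
a hyperplane.

Finally, for any $\mu'$, with mean $\bar\theta'$,
\[
\Psi(\mu')-\Psi(\mu)=\int V\,d(\mu'-\mu)
+\frac12\iint\phi(x+y)\,d(\mu'-\mu)^{\otimes2}
+\frac\lambda2(\bar\theta'-\bar\theta)^2 .
\]
Move $\theta_i$ by $\epsilon\xi_i/c_i$, and transfer mass $\epsilon A_i$ from
the $i$-th atom to the next. Then $\int f\,d(\mu'-\mu)=\epsilon\int
f'\,dA+O(\epsilon^2)$ for smooth $f$. So the Hessian is
$\calH(A)+\lambda(\int dA)^2\ge\calH(A)$.
\end{proof}

Next we record what stationarity says about a pair of atoms. Fix $i<j$, let
$L=\theta_j-\theta_i$, and set
\[
\alpha_{ij}(y)=\tanh(y+\theta_j)-\tanh(y+\theta_i),\qquad
X(y)=\frac{\cosh(y+\theta_j)}{\cosh(y+\theta_i)} .
\]
We have $X=\cosh L+\sinh L\tanh(y+\theta_i)$ and $1/X=\cosh L-\sinh
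L\tanh(y+\theta_j)$, so
\begin{equation}\label{eq:X}
\alpha_{ij}=\frac{2\cosh L-X-1/X}{\sinh L},\qquad
k(y+\theta_i)=\frac{X\alpha_{ij}}{\sinh L}.
\end{equation}
Define $\chi(L)=L\coth L-1$ and
\begin{align*}
\tau(X)&=\ln X-\frac{L}{2\sinh L}\Big(X-\frac1X\Big),\\
\Sigma(X)&=\int_0^\infty\frac{\nu\,d\nu}{(\nu+1)(\nu^2+2\nu\cosh L+1)(\nu+X)}.
\end{align*}
The function $X\tau(X)$ is the error in the quadratic interpolation of $X\ln X$
at $1$ and $\exp(\pm L)$. Since $X\ln X=\int_0^\infty\big(\frac
X{1+\nu}-1+\frac\nu{\nu+X}\big)d\nu$, its third divided difference at these
three points and $X$ is $-\Sigma(X)$. Thus
\begin{equation}\label{eq:tau}
\tau(X)=(2\cosh L-X-1/X)\,(X-1)\,\Sigma(X).
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\pi_l=\beta c_l\alpha_{ij}(\theta_l)/L$ and $X_l=X(\theta_l)$. Then
\begin{gather}
\sum_l\pi_l=1,\qquad\sum_lc_l\,\tau(X_l)=0,\label{eq:stat}\\
\sum_l\beta c_l\,\alpha_{ij}(\theta_l)^2=2\chi(L)+v_i+v_j,\qquad
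\frac12\int_{-\infty}^\infty\alpha_{ij}^2\,dy=2\chi(L),\label{eq:gram}\\
0\le v_i\le\min\big(1,\tfrac12\chi(L)\big).\label{eq:v}
\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{eq:stat} say that $V'(\theta_j)=V'(\theta_i)$ and that
$V(\theta_j)-V(\theta_i)=\frac L2(V'(\theta_i)+V'(\theta_j))$. The subtraction
formula for $\tanh$ gives
\[
\alpha_{ij}^2=2\alpha_{ij}\coth L-k(y+\theta_i)-k(y+\theta_j).
\]
Since $\sum_l\beta c_lk(\theta_l+\theta_i)=1-v_i$, integrating this against
$\beta\mu$ and against $dy/2$ gives \eqref{eq:gram}.

We have $v_i\ge0$ because $\theta_i$ maximizes $V$. Since $\Sigma$ is
decreasing, \eqref{eq:tau} and \eqref{eq:stat} give
$0=\sum\pi_l(X_l-1)\Sigma(X_l)\le\Sigma(1)\sum\pi_l(X_l-1)$. Hence, by
\eqref{eq:X},
\[
1-v_i=\frac L{\sinh L}\sum_l\pi_lX_l\ge\frac L{\sinh L}.
\]
Comparing Taylor coefficients shows that $2(\sinh L-L)\le L\cosh L-\sinh L$,
and \eqref{eq:v} follows.
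\end{proof}

\section{There are at most two podes}\label{sec:two}

\begin{theorem}\label{thm:two}
For every $\beta$-maximizer, $n\le2$.
\end{theorem}

\begin{proof}
There are five steps:
\begin{enumerate}
\item Varying only the pode sizes shows that $n\le3$.
\item If $n=3$, stability is an inequality for a stochastic $3\times3$ matrix.
\item Estimating that matrix gives lower bounds on products of the $v_i$.
\item Computing a Gram determinant in two ways eliminates the pode sizes.
\item The resulting inequality contradicts the upper bounds \eqref{eq:v}.
\end{enumerate}

\step1 We have $k(x+y)=4ab/(a+b)^2$ with $a=\exp(2x)$ and $b=\exp(-2y)$.
Borchardt's identity \cite{B} and Cauchy's determinant formula state that
\[
\det\Big[\frac1{(a_i+b_j)^2}\Big]
=\frac{\prod_{i<j}(a_j-a_i)(b_j-b_i)}{\prod_{i,j}(a_i+b_j)}\;
\operatorname{per}\Big[\frac1{a_i+b_j}\Big].
\]
So for increasing sequences $x_i$ and $y_j$, the determinants of
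$[k(x_i+y_j)]$ of orders 2 and 3 are negative. Integrating, the same holds for
$[\langle J_i,J_j\rangle]$. A symmetric $3\times3$ matrix with negative
determinant and positive trace has two positive eigenvalues. So $n\ge4$
contradicts Lemma \ref{lem:V}.

\step2 Assume from now on that $n=3$. By the symmetry $\theta\to-\theta$ we may
assume $v_1\ge v_3$. By Step 1, $\calH$ has signature $(1,1)$ on the span of
$J_1,J_2$. Let $B_i$ be the measure $\delta_{\theta_i}$ plus the combination of
$J_1,J_2$ that makes $\langle B_i,J_1\rangle=\langle B_i,J_2\rangle=0$. The
$B_i$ are $\calH$-orthogonal to $J_1$ and $J_2$, so $\calH\le0$ on their span.
Define
\[
\varrho_i=\frac{\prod_{l\ne i}\sinh|\theta_i-\theta_l|}{\prod_l\cosh(\theta_i+\theta_l)},
\qquad
P_{ij}=P_{ji}=(-1)^{i+j}\,\frac{\langle B_i,B_j\rangle}{\varrho_i\varrho_j}.
\]
Then
\begin{equation}\label{eq:stable}
\sum_{i,j}P_{ij}\xi_i\xi_j\le\sum_i\frac{v_i}{\beta c_i\varrho_i^2}\,\xi_i^2
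\qquad\hbox{for all }\xi\in\mathbb R^3 .
\end{equation}

To compute the $i$-th row of $P$, use the increasing coordinate
$W(y)=\sinh(y-\theta_i)/\cosh(y+\theta_i)$, and put $W_l=W(\theta_l)$, so that
$W_i=0$. The addition formulas give $1+W(x)W(y)>0$ and
\[
k(x+y)=\frac{W'(x)W'(y)}{(1+W(x)W(y))^2},\qquad
\frac{\sinh(x-y)}{\cosh(x+y)}=\frac{W(x)-W(y)}{1+W(x)W(y)} .
\]
Writing $W=W(y)$, it follows that
\[
\varrho_j=W'(\theta_j)\frac{\prod_{l\ne j}|W_j-W_l|}{\prod_l(1+W_jW_l)},\qquad
\langle J_l,\delta_y\rangle=\frac{W'(y)\,(W_{l+1}-W_l)}{(1+W_lW)(1+W_{l+1}W)} .
\]
Consequently, for some monic quadratic $q$,
\[
\langle B_i,\delta_y\rangle
=W'(\theta_i)W'(y)\Big(\prod_{l\ne i}W_l\Big)\frac{q(W)}{\prod_l(1+W_lW)} .
\]
The conditions defining $B_i$ become
\begin{equation}\label{eq:orth}
\int_{W_1}^{W_2}\frac{q(W)\,dW}{\prod_l(1+W_lW)}
=\int_{W_2}^{W_3}\frac{q(W)\,dW}{\prod_l(1+W_lW)}=0 .
\end{equation}
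So $q=(W-\eta_1)(W-\eta_2)$ with $W_1<\eta_1<W_2<\eta_2<W_3$. Since $\langle
B_i,B_j\rangle=\langle B_i,\delta_{\theta_j}\rangle$, we get
\begin{equation}\label{eq:P}
P_{ij}=\frac{q(W_j)}{\prod_{l\ne j}(W_j-W_l)} .
\end{equation}
Thus $P_{ij}>0$, and $\sum_jP_{ij}=1$ by Lagrange interpolation. In particular
\eqref{eq:stable} forces $v_i>0$, and we may define $Z_i=\beta
c_i\varrho_i^2/v_i$.

\step3 Let $K=\langle J_1,J_2\rangle$ and
\[
N=N(K)=K+\frac{K^2}{\exp(K)-1-K}.
\]
The number $1/N$ is the mean of the density on $[0,1]$ proportional to
$1/(1+(\exp(K)-1)p)$. Hence $N\ge2$, and $N$ increases with $K$. We claim that
\begin{equation}\label{eq:Z}
Z_1Z_3\le4,\qquad Z_2(Z_1+Z_3)\le N^2 .
\end{equation}

First take $i=2$, so that $W_1<0<W_3$. By \eqref{eq:orth}, $\eta_2$ is the mean
of the density on $[0,W_3]$ proportional to
\[
\frac{W-\eta_1}{1+W_3W}\cdot\frac1{1+W_1W}.
\]
Both factors are increasing, the first because $1+W_3\eta_1>1+W_3W_1>0$. So
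$\eta_2\ge W_3/2$, and by symmetry $\eta_1\le W_1/2$. Now \eqref{eq:P} gives
$P_{22}\ge\frac14$ and $P_{12},P_{23}\le\frac12$. Since rows sum to one,
\begin{equation}\label{eq:row2}
P_{22}\ge\tfrac14,\qquad P_{11}+P_{13}\ge\tfrac12,\qquad P_{33}+P_{13}\ge\tfrac12 .
\end{equation}

Next take $i=1$, so that $0<W_2<W_3$ and $\exp(K)=(1+W_2W_3)/(1+W_2^2)$. Put
$p_1=\eta_1/W_2$ and $p_2=(\eta_2-W_2)/(W_3-W_2)$. By \eqref{eq:orth},
$\eta_1$ is the mean of a decreasing density on $[0,W_2]$, so $p_1\le\frac12$.
Likewise $\eta_2$ is the mean of the density on $[W_2,W_3]$ proportional to
\[
\frac{W-\eta_1}{1+W_3W}\cdot\frac1{1+W_2W}.
\]
Dropping the first factor, which is increasing, shows that $p_2\ge1/N$. By
\eqref{eq:P}, $P_{12}=(1-p_1)p_2$ and $P_{11}=p_1\eta_2/W_3\ge p_1p_2$. The
same argument applies to $i=3$ after reflection, so
\begin{equation}\label{eq:row1}
P_{i2}\ge\frac1{2N},\qquad P_{ii}+P_{i2}\ge\frac1N\qquad(i=1,3).
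\end{equation}

Taking $\xi=(\sqrt{Z_1},0,\sqrt{Z_3})$ in \eqref{eq:stable} and using
\eqref{eq:row2} gives
\[
1\ge\sqrt{Z_1Z_3}\,\big(P_{13}+\min(P_{11},P_{33})\big)\ge\tfrac12\sqrt{Z_1Z_3},
\]
which is the first claim. For the second, let $Z=Z_1+Z_3$ and $f_i=Z_i/Z$, and
take $\xi=(f_1\sqrt Z,\sqrt{Z_2},f_3\sqrt Z)$. With $\bar
P=f_1^2P_{11}+2f_1f_3P_{13}+f_3^2P_{33}$, we get
\begin{equation}\label{eq:star}
1\ge\sqrt{Z_2Z}\,\big(f_1P_{12}+f_3P_{32}+\min(\bar P,P_{22})\big).
\end{equation}
Let $\epsilon_i=\max(0,1/N-P_{i2})$ and
$\epsilon=f_1\epsilon_1+f_3\epsilon_3$. By \eqref{eq:row1},
$\epsilon_i\le\min(\frac14,P_{ii})$. If $P_{13}\ge\frac14$, this gives $\bar
P\ge\epsilon$. If $P_{13}<\frac14$, then \eqref{eq:row2} gives $\bar
P\ge\frac14+(\frac14-P_{13})(f_1-f_3)^2\ge\epsilon$. Also
$P_{22}\ge\frac14\ge\epsilon$. So the bracket in \eqref{eq:star} is at least
$1/N$, which proves \eqref{eq:Z}.

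\step4 For $i=1,2$ let $L_i=\theta_{i+1}-\theta_i$ and $\chi_i=\chi(L_i)$. Put
\[
\chi_3=\chi(L_1+L_2),\qquad\Xi=\chi_3-\chi_1-\chi_2,\qquad\kappa=2\sqrt{\chi_1\chi_2}.
\]
Since $\alpha_{13}=\alpha_{12}+\alpha_{23}$, \eqref{eq:gram} gives
$\Xi=\frac12\int\alpha_{12}\alpha_{23}\,dy$. So $0\le\Xi\le\kappa$ by
Cauchy--Schwarz. Also $\Xi\le1$, because $\coth$ is decreasing.

By \eqref{eq:gram}, the Gram matrix of $\alpha_{12},\alpha_{23}$ in
$L^2(\beta\mu)$ is
\[
\Gamma=\begin{pmatrix}2\chi_1+v_1+v_2&\Xi-v_2\\ \Xi-v_2&2\chi_2+v_2+v_3\end{pmatrix}.
\]
Expanding, $\det\Gamma=v_1v_2\calR+v_3(2\chi_1+v_1+v_2)$, where
\[
\calR=1+\frac{2\chi_2}{v_2}+\frac{2\chi_3}{v_1}+\frac{\kappa^2-\Xi^2}{v_1v_2}.
\]
By \eqref{eq:v} we have $2\chi_1\ge4v_1$, so $\det\Gamma\ge v_1v_2\calR+4v_1v_3$.

On the other hand,
$\alpha_{ij}(y)=\sinh(\theta_j-\theta_i)/(\cosh(y+\theta_i)\cosh(y+\theta_j))$,
which gives
\[
\alpha_{12}(y)\alpha_{23}(y')-\alpha_{12}(y')\alpha_{23}(y)
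=\frac{\sinh L_1\sinh L_2\sinh(L_1+L_2)\sinh(y-y')}
{\prod_l\cosh(y+\theta_l)\cosh(y'+\theta_l)} .
\]
At $(y,y')=(\theta_j,\theta_i)$ with $i<j$, this equals $\varrho_i\varrho_j$.
By the Cauchy--Binet formula, \eqref{eq:Z} and $v_1\ge v_3$,
\[
\det\Gamma=\sum_{i<j}\beta^2c_ic_j\varrho_i^2\varrho_j^2
=\sum_{i<j}v_iv_jZ_iZ_j\le v_1v_2N^2+4v_1v_3 .
\]
We conclude that
\begin{equation}\label{eq:contra}
\calR\le N(K)^2 .
\end{equation}

\step5 The bounds $v_1\le\chi_1/2$ and $v_2\le\chi_2/2$ from \eqref{eq:v} give
\begin{equation}\label{eq:R1}
\calR\ge25-16\,\Xi^2/\kappa^2\ge\max\big(9,\ 25-16/\kappa^2\big).
\end{equation}
The bounds $v_1,v_2\le1$ give
\begin{equation}\label{eq:R2}
\calR\ge1+2\chi_1+4\chi_2+\kappa^2+(2\Xi-\Xi^2)\ge(\kappa+\sqrt2)^2-1 .
\end{equation}

To compare $\kappa$ with $K$, define $L_0>0$ by
$\tanh^2\frac{L_0}2=\tanh\frac{L_1}2\tanh\frac{L_2}2$. With
$\sigma=\theta_1+2\theta_2+\theta_3$, direct integration gives
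\[
\exp(K)=\frac{\cosh\sigma+\cosh(L_1+L_2)}{\cosh\sigma+\cosh(L_1-L_2)}
\le\frac{1+\cosh(L_1+L_2)}{1+\cosh(L_1-L_2)}=\cosh^2L_0 .
\]
As a function of $p=\tanh\frac L2$, $\chi=(1+p^2)\artanh(p)/p-1$ has
nonnegative Taylor coefficients. So $\chi_1\chi_2\ge\chi(L_0)^2$ by
Cauchy--Schwarz. Moreover $\phi-\chi$ has derivative $(L-\tanh L)/\sinh^2L>0$
and limit $1-\ln2$ at infinity. Therefore
\[
\kappa\ge2\chi(L_0)\ge2\phi(L_0)-2(1-\ln2)\ge K-0.614 .
\]

There are now three cases.
\begin{itemize}
\item If $K\le2$, then $N\le N(2)<3$, while $\calR\ge9$.
\item If $2\le K\le3$, then $N\le N(3)<3.56$. Here $\kappa^2>1.92$, so
\eqref{eq:R1} gives $\calR>16$.
\item If $K\ge3$, then $N<K+0.56$, because $N(K)-K$ is decreasing. By
\eqref{eq:R2}, $\calR\ge(K+0.8)^2-1>(K+0.56)^2$.
\end{itemize}
Each case contradicts \eqref{eq:contra}, so $n\ne3$.
\end{proof}

\section{Choosing among bipodal graphons}\label{sec:bipodal}

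\subsection{The stationary family}\label{sec:family}

When $n=2$, write $\theta_1=\frac{s-L}2$, $\theta_2=\frac{s+L}2$, $z=c_1-c_2$ and
\[
D=\tanh s,\qquad X_\pm=\frac{\cosh(s\pm L)}{\cosh s}=\cosh L\pm D\sinh L .
\]
In Lemma \ref{lem:pair} we have $X_1=1/X_-$ and $X_2=X_+$. Since
$\tau(1/X)=-\tau(X)$, \eqref{eq:stat} gives $c_1\tau(X_-)=c_2\tau(X_+)$. By
\eqref{eq:tau}, $X_+-1$ and $X_--1$ then have the same sign. Their sum is
positive, so both are positive, which means $|s|<L/2$. The graphon has
parameters
\begin{equation}\label{eq:abcd}
\begin{aligned}
a&=\tfrac12(1+\tanh(s-L)),&\qquad b&=\tfrac12(1+\tanh(s+L)),\\
d&=\tfrac12(1+\tanh s),&\qquad c&=c_1=\frac{\tau(X_+)}{\tau(X_+)+\tau(X_-)} .
\end{aligned}
\end{equation}

Conversely, for any $L>0$ and $|s|\le L/2$, define $c_1$ by \eqref{eq:abcd},
define $M$ by the balance condition, and define $\beta$ by $\pi_1+\pi_2=1$. We
call this the {\em stationary family}. Changing the sign of $s$ changes the signs
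of $z$ and $M$ and preserves $\beta$.

The following coordinates make $\beta$ and $M$ tractable. Let
\[
r=\cosh L-1,\qquad\zeta=\frac D{\tanh(L/2)},\qquad y=r(1-\zeta^2)\in[0,r].
\]
Then $X_\pm=1+r(1\pm\zeta)$ and $D^2=(r-y)/(r+2)$. Let $\vartheta(r,y)$ be the
mean of the density on $[0,1]$ proportional to
\begin{equation}\label{eq:weight}
f(p)=\frac{p(1-p)}{(1+2rp(1-p))\,U(p)},\qquad U(p)=1+2rp+ryp^2 .
\end{equation}
Finally let $w=y\vartheta$, $R=1+w+y+rw$ and $\beta_0=\frac L2\coth\frac L2$.

\begin{lemma}\label{lem:formulas}
On the stationary family $z=\zeta(1-rw)/R$, $\beta=\beta_0Q$ and $M=D(1-F)$,
where
\begin{equation}\label{eq:QF}
Q=\frac{2R}{(1+w)(2+y)}=\frac2{2+y}\Big(1+\frac{y+rw}{1+w}\Big),\qquad
QF=\frac1{1+w}+\frac{1-rw}R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:X} and \eqref{eq:tau},
$\pi_1(1-\zeta)\Sigma(X_-)=\pi_2(1+\zeta)\Sigma(X_+)$. The difference and the
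sum of $(1+\zeta)(\nu+X_-)$ and $(1-\zeta)(\nu+X_+)$ are $2\zeta(\nu+1)$ and
$2(\nu+1+y)$. Substituting $p=1/(1+\nu)$ in the integral for $\Sigma$ therefore
gives
\[
\pi_1-\pi_2=\frac{\zeta\int f\,dp}{\int(1+yp)f\,dp}=\frac\zeta{1+w}.
\]
Hence $\pi_1X_-+\pi_2X_+=R/(1+w)$ and $\pi_1X_--\pi_2X_+=\zeta(1-rw)/(1+w)$.
By \eqref{eq:X},
\[
X_-\,\alpha_{12}(\theta_1)=X_+\,\alpha_{12}(\theta_2)=(1-D^2)\sinh L=(2+y)\tanh\tfrac L2 .
\]
So $\beta(c_1,c_2)=\frac{2\beta_0}{2+y}(\pi_1X_-,\pi_2X_+)$, which yields
$\beta$ and $z$. Finally
\begin{equation}\label{eq:M}
M=D-c_1^2\alpha_{12}(\theta_1)+c_2^2\alpha_{12}(\theta_2)
=D-\frac L{2\beta}(z+\pi_1-\pi_2),
\end{equation}
and $L\zeta/2\beta=D/Q$.
\end{proof}

\subsection{The sign of $s$}

Several members of the stationary family can share the same $(M,\beta)$. A
reflection argument discards those with $sM>0$. Let $\omega_\pm=\ln X_\pm$ and
\[
\Lambda=\omega_++\omega_->0,\qquad E=\tfrac12(\omega_+-\omega_-),\qquad
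G=\Lambda+\lambda L^2 .
\]
For fixed $(M,\beta)$ and an arbitrary two-point measure with parameters
$(s,L,z)$,
\begin{equation}\label{eq:Psi2}
8\Psi=4\phi(s)+\Lambda-\lambda L^2-4Ms+Gz^2-4(E-ML)z .
\end{equation}
Here $\Lambda$ and $G$ are even in $s$, and $E$ is odd.

\begin{lemma}\label{lem:sign}
A $\beta$-maximizer with $n=2$ and $s>0$ satisfies $sG>2EL$ and $M\le0$.
\end{lemma}

\begin{proof}
The function $\omega(\rho)=\phi(\rho+\frac L2)-\phi(\rho-\frac L2)$ is odd, and
strictly concave for $\rho>0$. It takes the values $\omega_\pm$ at
$\rho_\pm=\frac L2\pm s>0$. Hence
\[
\Theta:=\rho_+\omega_--\rho_-\omega_+=s\Lambda-EL>0 .
\]
From the definition of $V$,
\[
V(\rho-\tfrac s2)-V(-\rho-\tfrac s2)=\gamma\rho-z\,\omega(\rho),\qquad
\gamma=\lambda(2s-zL)-2M .
\]
The left side is nonnegative at $\rho=\rho_+$ and at $\rho=-\rho_-$, since
$\theta_2$ and $\theta_1$ are global maximizers of $V$. So
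$z\omega_+/\rho_+\le\gamma\le z\omega_-/\rho_-$. As $\Theta>0$, this forces
$z\ge0$.

Stationarity of \eqref{eq:Psi2} in $z$ says that $zG=2(E-ML)$, so $\gamma
L=2\lambda sL-2E+z\Lambda$. The lower bound on $\gamma$ becomes $2\lambda
sL-2E\ge-z\Theta/\rho_+$. Since $2\rho_+>L$,
\[
sG-2EL=\Theta+L(\lambda sL-E)\ge\Theta\Big(1-\frac{zL}{2\rho_+}\Big)>0 .
\]

Suppose that $M>0$. Since $c_1\ge c_2$ and
$\alpha_{12}(\theta_1)\ge\alpha_{12}(\theta_2)$, \eqref{eq:M} gives $M\le\tanh
s$. Thus $\tanh(-s-L)<M<\tanh(-s+L)$, and some $z'\in(-1,1)$ makes the measure
$(-s,L,z')$ balanced. The quadratic \eqref{eq:Psi2} is minimized at its
stationary point in $z$. Comparing the minima for $-s$ and for $s$,
\begin{align*}
8\Psi(-s,L,z')-8\Psi(s,L,z)&\ge8Ms-\frac{4(E+ML)^2-4(E-ML)^2}G\\
&=\frac{8M(sG-2EL)}G>0 .
\end{align*}
This contradicts Lemma \ref{lem:dual}.
\end{proof}

\subsection{Uniqueness}

Let $\Omega$ be the part of the stationary family where $s\ge0$ and $F\ge1$. We
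regard it as a subset of $\{r>0,\ 0\le y\le r\}$. The functions $w,Q,F,\beta$
are analytic in a neighborhood of this wedge.

\begin{lemma}\label{lem:w}
On the wedge, $w\le y/2$, $\partial_yw>0$, $\partial_rw\le0$ and
$\partial_r(rw)\ge0$.
\end{lemma}

\begin{proof}
In \eqref{eq:weight}, $fU$ is symmetric about $\frac12$ and $U$ is increasing,
so $\vartheta\le\frac12$. Next, $w=\int p\,yf\,dp\big/\!\int f\,dp$, where
$\partial_y(yf)>0$ and $\partial_yf<0$. So $\partial_yw>0$.

We have $\partial_r\vartheta=-\Cov(p,g_1)-\Cov(p,g_2)$, where
\[
g_1=\frac{2p(1-p)}{1+2rp(1-p)},\qquad g_2=\frac{1-1/U}r .
\]
Since $g_2$ is increasing, $\Cov(p,g_2)\ge0$. The function $g_1$ is a decreasing
function of $\rho=|p-\frac12|$, and so is
\[
\E\big[p-\tfrac12\,\big|\,\rho\big]
=-\rho\,\frac{U(\frac12+\rho)-U(\frac12-\rho)}{U(\frac12+\rho)+U(\frac12-\rho)} .
\]
Hence $\Cov(p,g_1)\ge0$, and $\partial_rw\le0$.

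Finally, $r\vartheta$ is the mean of $\xi=rp$, whose density on $(0,r)$ is
proportional to
\[
\frac\xi{\big((1-\xi/r)^{-1}+2\xi\big)\big(1+2\xi+y\xi^2/r\big)} .
\]
Applying $r\partial_r$ to the logarithm of this expression, at fixed $\xi$, gives
\[
\frac1{(1-p)\big(1/p+2r(1-p)\big)}+\frac{ryp^2}{U(p)},
\]
which is increasing in $p$. So raising $r$ multiplies the density by an
increasing function and extends its support to the right. Hence $r\vartheta$
cannot decrease.
\end{proof}

\begin{theorem}\label{thm:inj}
The map $(s,L)\mapsto(M,\beta)$ is injective on $\Omega$, and its Jacobian is
nonzero at points of $\Omega$ with $s>0$. At points of $\Omega$ with $s<L/2$ we
have $\beta>\beta_c(e)$.
\end{theorem}

\begin{proof}
From \eqref{eq:QF} and $2w\le y$,
\[
F=\frac{(2+y)(2+2w+y-rw^2)}{2R^2}\le\frac{(2+y)(1+y)}{R^2}.
\]
So $R<2+y$ on $\Omega$. Regard $Q$ for a moment as a function of three
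independent variables $(r,w,y)$. Its $y$-derivative has the sign of $2+y-R>0$,
and its $w$-derivative has the sign of $r-y\ge0$. Since $\partial_yw>0$, it
follows that $\partial_y\beta>0$ on $\Omega$. The second expression for $Q$ in
\eqref{eq:QF}, together with Lemma \ref{lem:w}, shows that $Q$ is nondecreasing
in $r$ at fixed $y$. Since $\beta_0$ has positive derivative, $\partial_r\beta>0$.

Start at a point of $\Omega$ and follow the level curve of $\beta$ with $r$
increasing. While we remain in $\Omega$, the quantities $y$, $w$ and
$Q=\beta/\beta_0$ have negative derivatives. Using $1-rw=2+w+y-R$, rewrite
\eqref{eq:QF} as
\[
QF=\frac2Q\cdot\frac{1+w/(2+y)}{1+w}-\frac w{1+w}.
\]
The right side is decreasing in each of $Q$, $w$ and $y$. So $QF$ has positive
derivative along the curve, and hence so does $F$. So does
$D^2=(r-y)/(r+2)$. Thus the curve stays in $\Omega$ as long as $y\ge0$.
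Moreover $-M=D(F-1)$ is strictly increasing along it, with positive derivative
wherever $D>0$. This proves the statement about the Jacobian.

Since $Q\ge2/(2+y)$, the quantity $\beta_0$, and hence $r$, stays bounded along
the curve. So the curve reaches $y=0$. There $w=0$, $Q=1$ and $F=2$, which gives
$\beta=\frac L2\coth\frac L2$ and $M=-\tanh\frac L2$. This endpoint is
determined by $\beta$, and it satisfies $\beta=\beta_c(e)$.

By uniqueness for the differential equation
$dy/dr=-\partial_r\beta/\partial_y\beta$, all points of $\Omega$ with a given
$\beta$ lie on a single such arc. On it $M$ is strictly monotone, which proves
injectivity. Before the endpoint $|M|$ is smaller than at the endpoint, so
$\beta>\beta_c(e)$ there.
\end{proof}

\section{The bifurcation point and the phase diagram}\label{sec:bif}

The members of the stationary family with $s=0$ have $z=M=0$ whatever the value
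of $F$, so they need separate treatment. With $T=\tanh L$, they have
$\beta=L/T$ and $\tilde t=T^2/16$. The next lemma recovers the local stability
threshold of \cite{RS} and identifies it with the boundary of $\Omega$.

\begin{lemma}\label{lem:sym}
Equation \eqref{eq:crit} has exactly one root $T^*\in(0,1)$. On the line $s=0$,
the function $F-1$ has the sign of $T^*-T$, and its zero is simple. A
$\beta$-maximizer with $n=2$ and $s=0$ has $F\ge1$.
\end{lemma}

\begin{proof}
Let $q=1-T^2/2$. At $s=0$ we have $G=2\phi(L)+LT$ and $\tau(\cosh
L)=\phi(L)-LT/2>0$. Differentiating \eqref{eq:abcd} at $s=0$ gives
$\partial_sz=(T-Lq)/\tau(\cosh L)$ and $\partial_sM=q-T\partial_sz$. Since
$M=D(1-F)$,
\[
F-1=-\partial_sM=\frac{T^2-qG/2}{\tau(\cosh L)} .
\]
The difference of the two sides of \eqref{eq:crit} is
\[
\frac{T^2}q-\frac G2=\sum_{j\ge2}\Big(2^{1-j}-\frac1{2j}-\frac1{4j-2}\Big)T^{2j}.
\]
The first coefficient is $\frac1{12}$ and all the others are negative. After
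division by $T^4$, the sum decreases from $\frac1{12}$ to $-\infty$ with negative
derivative. This proves the first two statements.

By \eqref{eq:Psi2}, the Hessian of $8\Psi$ in $(s,z)$ is
$\left(\begin{smallmatrix}4q&-4T\\-4T&2G\end{smallmatrix}\right)$. By Lemma
\ref{lem:V} it is not positive definite at a $\beta$-maximizer, so $qG\le2T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By symmetry assume $M\le0$. By Theorem \ref{thm:two}, a $\beta$-maximizer has
$n=1$ or $n=2$.

If $n=1$, then $\tanh2\theta_1=M$. For $M\ne0$, the inequality
$V(-3\theta_1)\le V(\theta_1)$ reads $4M\theta_1\le8\lambda\theta_1^2$, that is,
$\beta\le\beta_c(e)$. For $M=0$ the same conclusion follows from
$v_1=1-\beta\ge0$.

Suppose $n=2$. If $M<0$, then $s\ne0$, and Lemma \ref{lem:sign} applied to $1-g$
excludes $s<0$. If $M=0$, we can arrange $s\ge0$ by passing to $1-g$. In either
case $F\ge1$, by $M=D(1-F)$ when $s>0$ and by Lemma \ref{lem:sym} when $s=0$.
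So the maximizer lies in $\Omega$. By Theorem \ref{thm:inj} it is determined by
$(M,\beta)$, and $\beta>\beta_c(e)$.

It remains to decide whether $s=0$ when $M=0$. For $1<\beta\le\beta^*$, the
member of the stationary family with $s=0$ and $L/T=\beta$ lies in $\Omega$, so
by injectivity it is the maximizer. For $\beta>\beta^*$ it does not lie in
$\Omega$, so $s\ne0$. The two maximizers $(\pm s,L)$ then have different values
of $d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We first return to hard constraints, then prove analyticity, and finally
examine $\calC$ and its endpoint.

\step1 Fix $e$. By Theorem \ref{main3}, all $\beta$-maximizers have the same
value $\tilde t(\beta)$ of $\tilde t$. The function $\psi$ is continuous in
$\beta$ and $S$ is upper semicontinuous, so a limit of $\beta_j$-maximizers with
$\beta_j\to\beta$ is a $\beta$-maximizer. By compactness, $\tilde t(\beta)$ is
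continuous. It vanishes at $\beta_c(e)$, and it tends to $\tilde t_{\max}(e)$ as
$\beta\to\infty$, because $S$ is bounded.

A nonconstant $\beta$-maximizer determines $\theta$ and $m$, and hence $\beta$.
So $\beta\mapsto\tilde t(\beta)$ is injective on $(\beta_c(e),\infty)$ once we
know that $\tilde t(\beta)$ determines the $\beta$-maximizers. But on graphons
with densities $(e,\tilde t(\beta))$, the functionals $S$ and $\calF$ differ by a
constant. So the optimal graphons at $(e,\tilde t(\beta))$ are exactly the
$\beta$-maximizers.

Thus $\beta\mapsto\tilde t(\beta)$ is an increasing bijection from
$(\beta_c(e),\infty)$ to $(0,\tilde t_{\max}(e))$. When $e=\frac12$ it sends
$\beta^*$ to $\tilde t^*$. Theorem \ref{main3}, its proof and \eqref{eq:abcd}
now give the statements in Theorem \ref{main1} about the number and form of the
optimizers.

\step2 Suppose that $M<0$, or that $M=0$ and $\beta<\beta^*$. Then the maximizer
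has $F>1$, and $(s,L)\mapsto(M,\beta)$ has nonzero Jacobian there. For $s>0$ this
is Theorem \ref{thm:inj}. For $s=0$ it follows from $\partial_sM=1-F\ne0$,
$\partial_LM=0$ and $\partial_L\beta>0$. The local inverse is analytic. Its
values have $F>1$, so by injectivity and symmetry they are the maximizers.

Next we show that $\partial_\beta\tilde t>0$. Let $g$ be a nonconstant
$\beta$-maximizer. For small $\epsilon$, the graphon $e+(1+\epsilon)(g-e)$ has
degree variance $(1+\epsilon)^2\tilde t$, and its value of $\calF$ is at least
$\psi-C\epsilon^2$ for some $C>0$. Use it as a competitor at $\beta+\delta$, with
$\delta>0$ small and $\epsilon=2\delta\tilde t/C$. This gives
\begin{equation}\label{eq:convex}
\psi(M,\beta+\delta)\ge\psi(M,\beta)+2\tilde t\,\delta+4\tilde t^2\delta^2/C .
\end{equation}
Since $\partial_\beta\psi=2\tilde t$, we get $\partial_\beta\tilde t>0$. So
$\beta$, and hence $(a,b,c,d)$, is analytic in $(e,\tilde t)$ off
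$\calC\cup\{(\frac12,\tilde t^*)\}$.

For each $\beta>\beta_c(e)$, the function $\calB(e,\tilde t)+2\beta\tilde t$ is
maximized only at $\tilde t(\beta)$. So $\calB(e,\cdot)$ has a strictly
supporting line of negative slope at every interior point. Hence it is strictly
concave and strictly decreasing.

\step3 Let $M=0$ and $\beta>\beta^*$, and take the maximizer with $s>0$. By
Theorem \ref{thm:inj} there is again an analytic local inverse. Its values for
$M\le0$ lie in $\Omega$, so they are maximizers, and \eqref{eq:convex} still
gives $\partial_\beta\tilde t>0$. So the optimal graphons for $e<\frac12$ extend
analytically to $\calC$, with this graphon as their limit.

Along this branch $\partial_M\psi=-\bar\theta$, because $\Psi$ is critical at
$\mu$. Since $\calB=\psi+\frac12\ln2-2\beta\tilde t$ and
$\partial_\beta\psi=2\tilde t$, we get $\partial_e\calB=-2\bar\theta=zL-s$. At
$M=0$ we have $zG=2E$, so the left derivative is $(2EL-sG)/G$. This is negative by
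Lemma \ref{lem:sign}. The statements for the right side follow by symmetry.

\step4 Consider the point of the $(r,y)$-plane with $y=r$ and $T=T^*$. By the
proof of Theorem \ref{thm:inj}, $(\beta,F)$ are analytic coordinates near this
point. So the curve $F=1$ is parametrized analytically by $\beta$. By Lemma
\ref{lem:sym} it crosses the diagonal $y=r$ transversally, so
$D^2=(r-y)/(r+2)$ has a simple zero along it.

The half of this curve with $y<r$ lies in $\Omega$ and has $M=0$ and $s>0$. It
therefore consists of the maximizers with $\beta>\beta^*$. Along the curve,
$\tilde t=(1-z^2)L^2/(16\beta^2)$ is analytic in $\beta$, since
$z^2=(1-y/r)(1-rw)^2/R^2$. Its derivative at $\beta^*$ is positive by
\eqref{eq:convex}. Hence $(2d-1)^2=D^2$ is asymptotic to a positive multiple of
$\tilde t-\tilde t^*$.
\end{proof}

\end{document}
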